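\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=28mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmpl}[thm]{Example}
\newtheorem{rmrk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\Lie}{\mathscr{L}}
\newcommand{\Reeb}{\mathcal{R}}
\newcommand{\DC}{\mathcal{D}^{\mathrm{C}}}
\newcommand{\DR}{\mathcal{D}^{\mathrm{R}}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\parder}[2]{\frac{\partial #1}{\partial #2}}

\title{A direct proof of the $k$-contact Darboux theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $k$-contact Darboux theorem gives the local model for the phase spaces of dissipative field theories. Its known proofs reduce it to the Darboux theorem for $k$-symplectic manifolds. We prove it without any previous Darboux theorem, the Poincar\'e lemma or a linear normal form. The positions are first integrals of the polarisation on a slice, the momenta are the coefficients of the contact forms on that slice, and the remaining coordinates are the times of the Reeb flows. The uniqueness of the polarisation for $k\geq2$ and the $k$-symplectic Darboux theorem are obtained as consequences.
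\end{abstract}

\paragraph{Keywords:} $k$-contact structure, Darboux coordinates, Reeb vector fields, polarisation, $k$-symplectic structure

\paragraph{MSC2020:} 53D10; 53C12, 58A17, 70S05

\section*{Introduction}

\subsection*{Darboux theorems in $k$-contact geometry}

J.~Gaset, X.~Gr\`acia, M.~C.~Mu\~noz-Lecanda, X.~Rivas and N.~Rom\'an-Roy introduced $k$-contact manifolds to describe field theories with dissipation \cite{GGMRR}. The theory is developed in the thesis of Rivas \cite{Riv}, whose central structure theorem is the $k$-contact Darboux theorem \cite[Theorem~7.1.11]{Riv}. This concerns a $k$-contact manifold of dimension $n+nk+k$ whose contact distribution contains an integrable distribution $\V$ of rank $nk$. It asserts that, in suitable local coordinates,
$$
\eta^\alpha=\d s^\alpha-p_i^\alpha\,\d q^i\,,\qquad
\Reeb_\alpha=\parder{}{s^\alpha}\,,\qquad
\V=\left\langle\parder{}{p_i^\alpha}\right\rangle .
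$$

The argument in \cite{GGMRR,Riv} passes to the local quotient by the Reeb distribution and applies A.~Awane's Darboux theorem for $k$-symplectic manifolds \cite{Awa}. Further proofs of the latter are given in \cite{FG,GLRR} and \cite[Theorem~5.2.2]{Riv}.

In the revised version of \cite{LRS}, J.~de~Lucas, X.~Rivas and T.~Sobczak corrected both the statement and its proof. They showed that the formula for $\V$ can fail when $k=1$, and that it holds, with $\V$ unique, when $k\geq2$ \cite[Theorem~2.27 and the example after it]{LRS}. Their proof also projects $\V$ to a quotient and invokes the $k$-symplectic theorem. A separate result, \cite[Theorem~5.6]{LRS}, avoids this reduction. However, it normalises the contact distribution by choosing new defining forms, whereas here the forms $\eta^\alpha$ are prescribed, as they are in the field equations.

\subsection*{Legendre foliations and Pfaffian systems}

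For $k=1$, the distribution $\V$ defines a Legendre foliation. The local theory of these foliations, including the role of invariance under the Reeb flow, is due to M.-Y.~Pang \cite{Pan} and P.~Libermann \cite{Lib}. The closest precedent of our construction is in the work of S.~Benabb\'es, C.~Laurent-Gengoux and Z.~Souici-Benhammadi \cite[Section~3]{BLS}. Given a Reeb-invariant Legendre foliation, they take a hypersurface made of leaves, apply to it Weinstein's normal form for Lagrangian foliations, and move it with the Reeb flow. We use a slice of the same kind, but need no normal form on it and no invariance.

Two other ingredients have earlier sources. Taking the coefficients of a Pfaffian system as coordinates, and deducing their independence from nondegeneracy, is a classical device; see the normal forms of Pfaff and Bryant in \cite[Chapter~II]{BCGGG}. Describing a polarisation through the kernels of the 2-forms is familiar in polysymplectic geometry \cite{FG}.

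\subsection*{Goal and structure of the paper}

Our goal is a short and self-contained proof of the theorem; its statement is not new. We prove every assertion of \cite[Theorem~7.1.11]{Riv} except the formula for $\V$ when $k=1$, which is false in general. For that formula we prove the necessary and sufficient condition.

The simplification comes from the order of the argument. A reduction to the $k$-symplectic case must first show that $\V$ is isotropic and Reeb-invariant, and the normal form is then still to be proved on the quotient. We use $\V$ along a single slice, where nothing has to be projected, and this already gives the normal form of the $\eta^\alpha$. The properties of $\V$ are read off afterwards.

Section~\ref{sec:geometry} contains the definitions and the facts we need on Reeb vector fields. The theorem is proved in Section~\ref{sec:darboux}. In Section~\ref{sec:examples} we work out an example with $k=1$ and deduce Awane's theorem.

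All objects are smooth. Greek indices run from $1$ to $k$, Latin indices run from $1$ to $n$, and the summation convention is in force. Besides Cartan's formula and the inverse function theorem, the proof uses two textbook facts \cite{Lee}. An integrable distribution of corank $r$ is locally the common kernel of the differentials of $r$ independent functions (Frobenius theorem), and commuting vector fields have commuting local flows.

\section{$k$-contact geometry}\label{sec:geometry}

Given 1-forms $\eta^1,\dots,\eta^k$ on a manifold $M$, we write
$$
\DC=\bigcap_{\alpha}\ker\eta^\alpha\,,\qquad \DR=\bigcap_{\alpha}\ker\d\eta^\alpha\,.
$$

\begin{dfn}
The pair $(M,\eta^\alpha)$ is a \textbf{$k$-contact manifold} if $\DC$ and $\DR$ are vector subbundles of $\T M$, of corank $k$ and rank $k$ respectively, and $\DC\cap\DR=\{0\}$. When $\dim M=n+nk+k$, a \textbf{polarisation} is an integrable subbundle $\V\subset\DC$ of rank $nk$.
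\end{dfn}

The next lemma is standard \cite{GGMRR}. We prove it so as not to rely on any result of $k$-contact geometry.

\begin{lem}\label{lem:reeb}
On a $k$-contact manifold, $\DR$ has a unique frame $\Reeb_1,\dots,\Reeb_k$ with $\eta^\beta(\Reeb_\alpha)=\delta_\alpha^\beta$. These \textbf{Reeb vector fields} satisfy $\Lie_{\Reeb_\alpha}\eta^\beta=0$ and $[\Reeb_\alpha,\Reeb_\beta]=0$.
\end{lem}

\begin{proof}
The morphism $(\eta^1,\dots,\eta^k)\colon\DR\to M\times\R^k$ is injective between bundles of rank $k$. Hence it is an isomorphism, which gives the frame. By Cartan's formula, $\Lie_{\Reeb_\alpha}\eta^\beta=i(\Reeb_\alpha)\d\eta^\beta+\d\delta_\alpha^\beta=0$. Thus the flow of $\Reeb_\alpha$ preserves all the contact forms, and so it preserves the vector fields $\Reeb_\beta$ that they determine.
\end{proof}

\section{The Darboux theorem}\label{sec:darboux}

\begin{thm}[$k$-contact Darboux theorem]\label{thm:darboux}
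Let $(M,\eta^\alpha)$ be a $k$-contact manifold of dimension $n+nk+k$ with a polarisation $\V$. Every $x\in M$ lies in a chart $(U;q^i,p_i^\alpha,s^\alpha)$, with $s^\alpha(x)=0$, in which
\begin{equation}\label{eq:eta}
\eta^\alpha=\d s^\alpha-p_i^\alpha\,\d q^i\,,\qquad
\Reeb_\alpha=\parder{}{s^\alpha}\,,\qquad
\DR=\left\langle\parder{}{s^\alpha}\right\rangle ,
\end{equation}
and such that, along the submanifold $s^1=\dots=s^k=0$,
\begin{equation}\label{eq:V}
\V=\left\langle\parder{}{p_i^\alpha}\right\rangle .
\end{equation}
Moreover:
\begin{enumerate}[{\rm(1)}]
\item If $k\geq2$, then \eqref{eq:V} holds on all of $U$, and $\V$ is the only polarisation of $(M,\eta^\alpha)$.
\item If $k=1$, the chart can be chosen so that \eqref{eq:V} holds on all of $U$ if, and only if, the Reeb flow preserves $\V$ near $x$.
\end{enumerate}
\end{thm}

\begin{proof}
We build the chart in three steps and then compare it with $\V$.
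\begin{enumerate}[(i)]
\item \emph{The slice.} By the Frobenius theorem, there are $n+k$ functions near $x$, vanishing at $x$, whose differentials form a frame of the annihilator of $\V$. Since $\V_x\cap\DR_x=\{0\}$, the restrictions of these differentials span $(\DR_x)^*$. Choose $k$ of the functions that give a basis of this space and call them $z^\alpha$. Call the others $y^i$.

The set $S=\{z^1=\dots=z^k=0\}$ is a submanifold, and $\T_xM=\T_xS\oplus\DR_x$. With $q^i=y^i|_S$, we have
\begin{equation}\label{eq:VS}
\V|_S=\{v\in\T S\mid \d q^1(v)=\dots=\d q^n(v)=0\}\,.
\end{equation}
Each $\eta^\alpha$ annihilates $\V$, so it is a combination of the $\d y^i$ and the $\d z^\beta$ with smooth coefficients. Its pull-back by the inclusion $j\colon S\hookrightarrow M$ therefore has the form
\begin{equation}\label{eq:slice}
j^*\eta^\alpha=-p_i^\alpha\,\d q^i
\end{equation}
for some smooth functions $p_i^\alpha$ on $S$.

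\item \emph{The Reeb flows.} Let $\varphi^\alpha$ be the local flow of $\Reeb_\alpha$, and consider the map
$$
(m,s^1,\dots,s^k)\longmapsto\varphi^1_{s^1}\circ\dots\circ\varphi^k_{s^k}(m)\,,\qquad m\in S\,.
$$
Its differential at $(x,0)$ is invertible because $\T_xM=\T_xS\oplus\DR_x$. After shrinking $S$, it identifies $S\times(-\varepsilon,\varepsilon)^k$ with a neighbourhood $U$ of $x$, for some $\varepsilon>0$. The flows commute, so $\Reeb_\alpha=\partial/\partial s^\alpha$ on this product.

Extend $q^i$ and $p_i^\alpha$ from $S$ to $U$ as functions independent of $s$, and consider the form
$$
\eta^\alpha-\d s^\alpha+p_i^\alpha\,\d q^i\,.
$$
By Lemma~\ref{lem:reeb}, it vanishes on each $\partial/\partial s^\beta$ and is invariant under translations in $s$. By \eqref{eq:slice}, its pull-back to $S=\{s=0\}$ is zero. Hence it is zero on $U$, that is, $\eta^\alpha=\d s^\alpha-p_i^\alpha\,\d q^i$.

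\item \emph{The chart.} Suppose that $v\in\T_xM$ is annihilated by all the $\d q^i$, $\d p_i^\alpha$ and $\d s^\alpha$. Then $v$ lies in the kernel of every $\eta^\alpha$ and of every $\d\eta^\alpha=\d q^i\wedge\d p_i^\alpha$, so $v\in\DC\cap\DR=\{0\}$. As there are $n+nk+k=\dim M$ functions $(q^i,p_i^\alpha,s^\alpha)$, they are coordinates on $U$ once $S$ is shrunk again. Now \eqref{eq:eta} follows from (ii), and \eqref{eq:VS} says that \eqref{eq:V} holds along $S$.

\item \emph{The polarisation.} Let $k\geq2$ and put $\K_\alpha=\DC\cap\ker\d\eta^\alpha$. By \eqref{eq:eta}, on $U$ the distribution $\K_\alpha$ is spanned by the $\partial/\partial p_i^\beta$ with $\beta\neq\alpha$. Therefore
\begin{equation}\label{eq:K}
(\K_1+\K_2)|_U=\left\langle\parder{}{p_i^\alpha}\right\rangle .
\end{equation}
Since $x\in S$, step (iii) gives $\V_x=(\K_1+\K_2)_x$. Neither side of this equality depends on the chart, and $x$ was arbitrary. Thus $\V=\K_1+\K_2$ on all of $M$. This proves uniqueness and, by \eqref{eq:K}, it proves \eqref{eq:V} on $U$.

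Let $k=1$. If the Reeb flow preserves $\V$ near $x$, take $U$ inside that neighbourhood. Both sides of \eqref{eq:V} are then invariant under translations in $s$ and agree at $s=0$, so they agree on $U$. Conversely, the flow of $\partial/\partial s$ preserves $\langle\partial/\partial p_i\rangle$ in any chart. \qedhere
\end{enumerate}
\end{proof}

\begin{rmrk}
The rank of $\V$ enters the construction of the chart only through the count in step (iii). Let $\V\subset\DC$ be any integrable subbundle, of corank $r$ in $\DC$, on a $k$-contact manifold of any dimension. The same steps give a local immersion $(q^i,p_i^\alpha,s^\alpha)$ into $\R^{r+rk+k}$ that pulls the canonical forms back to the $\eta^\alpha$. Hence $\operatorname{rank}\V\leq rk$, and polarisations are exactly the case of equality.
\end{rmrk}

\section{Examples and applications}\label{sec:examples}

Nothing in this section is needed for the proof above.

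\subsection*{A polarisation that is not Reeb-invariant}

That the condition in Theorem~\ref{thm:darboux}(2) can fail is known \cite{Lib,LRS,Pan}. The following standard contact form shows this and also illustrates the construction.

\begin{exmpl}
On $\R^3$, with coordinates $(z,y,\theta)$, take
$$
\eta=\cos\theta\,\d z+\sin\theta\,\d y\,,\qquad
\Reeb=\cos\theta\,\parder{}{z}+\sin\theta\,\parder{}{y}\,,\qquad
\V=\left\langle\parder{}{\theta}\right\rangle .
$$
At the origin, step (i) gives $S=\{z=0\}$, $q=y|_S$ and $p=-\sin\theta$. The Reeb flow takes $(0,q,\theta)$ to $(s\cos\theta,\,q+s\sin\theta,\,\theta)$ in time $s$. Thus, for $|\theta|<\pi/2$,
$$
s=\frac{z}{\cos\theta}\,,\qquad q=y-z\tan\theta\,,\qquad p=-\sin\theta\,,\qquad \eta=\d s-p\,\d q\,.
$$
On the other hand, $[\partial/\partial\theta,\Reeb]=-\sin\theta\,\partial/\partial z+\cos\theta\,\partial/\partial y$ is nowhere in $\V$. So no chart satisfies both \eqref{eq:eta} and \eqref{eq:V} on an open set.
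\end{exmpl}

\subsection*{Recovering the $k$-symplectic Darboux theorem}

The result on which the earlier proofs rest now follows by contactification.

\begin{cor}[Awane \cite{Awa}]\label{cor:awane}
Let $\omega^1,\dots,\omega^k$ be closed 2-forms on a manifold $P$ of dimension $n+nk$, with $\bigcap_\alpha\ker\omega^\alpha=\{0\}$. Let $V$ be an integrable distribution of rank $nk$ with $\omega^\alpha|_{V\times V}=0$ for all $\alpha$. Then every point of $P$ lies in a chart $(q^i,p_i^\alpha)$ in which $\omega^\alpha=\d q^i\wedge\d p_i^\alpha$ and $V=\langle\partial/\partial p_i^\alpha\rangle$.
\end{cor}

\begin{proof}
By the Poincar\'e lemma we may shrink $P$ and write $\omega^\alpha=-\d\theta^\alpha$. Let $\pi\colon P\times\R^k\to P$ be the projection, let $t^\alpha$ be the coordinates of $\R^k$, and set $\eta^\alpha=\d t^\alpha-\pi^*\theta^\alpha$. Since $\d\eta^\alpha=\pi^*\omega^\alpha$, this is a $k$-contact structure with $\Reeb_\alpha=\partial/\partial t^\alpha$.

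The map $\T\pi$ is an isomorphism on each fibre of $\DC$. Hence $\V=\DC\cap(\T\pi)^{-1}(V)$ is a subbundle of rank $nk$, and it is invariant under translations in $t$. If $Y,Z$ are sections of $\V$, then $[Y,Z]$ lies in the integrable distribution $(\T\pi)^{-1}(V)$, and $\eta^\alpha([Y,Z])=-\d\eta^\alpha(Y,Z)=0$. So $\V$ is a Reeb-invariant polarisation.

For every $k\geq1$, Theorem~\ref{thm:darboux} gives a chart on which \eqref{eq:eta} and \eqref{eq:V} hold. The $n+nk$ independent functions $q^i,p_i^\alpha$ are annihilated by the $\partial/\partial t^\beta$, so they descend to local coordinates on $P$. In them, $\omega^\alpha=\d q^i\wedge\d p_i^\alpha$ and $V=\T\pi(\V)=\langle\partial/\partial p_i^\alpha\rangle$.
\end{proof}

\section*{Conclusions}

\subsection*{Summary of contributions}

Compared with the proofs by reduction in \cite{GGMRR,LRS,Riv}, the argument above is simpler in three respects.
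\begin{itemize}
\item The normal form of the $\eta^\alpha$ comes from one Frobenius chart and the Reeb flows, in the same way for all $k\geq1$. No quotient is formed and no primitive of a closed form is needed.
\item Nothing has to be proved about $\V$ beforehand. For $k\geq2$, its uniqueness and its coordinate expression follow by evaluating each chart at its base point.
\item The $k$-symplectic Darboux theorem is no longer a prerequisite, and becomes Corollary~\ref{cor:awane}.
\end{itemize}

\end{document}
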